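# Suppression of Turbulence from Arbitrary Initial Patterns: CO Oxidation on Pt(110) under Global Delayed Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the standard model of catalytic CO oxidation on Pt(110), it is proved that a strong global delayed feedback takes every initial concentration pattern to one and the same uniform oscillation, under a mild condition on the initially stored signal. A single threshold intensity serves for all delays $\tau\ge0.03$ s, all system sizes, and all diffusion constants. For long delays, pressure variations of 20% suffice after a start-up pulse. As $\tau\to0$, the threshold diverges at least as $\tau^{-2}$. The proofs enclose a pattern in a box in concentration space and show that each feedback cycle shrinks it.

---

Chaos can be controlled by computed perturbations [1] or, more simply, by a delayed signal from the system itself [2]. In an extended medium, often only a spatial average can be measured and only a common parameter varied. Such global feedbacks suppress chemical turbulence in CO oxidation on Pt(110) [3–6], as does global noise [7]. For the complex Ginzburg-Landau equation, their action has been studied by simulation and linear stability analysis [8–10], and stabilization of uniform oscillations has been proved by linearization [11].

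Linear stability does not decide whether developed turbulence will disappear. Bertram *et al.* [4] observed suppression at sufficiently high feedback intensity and reproduced it in simulations for delays above 0.1 s. They also found hysteresis, so that the outcome depends on the initial pattern. These simulations and their extensions [5] cover particular initial states, system sizes, and delays. To our knowledge, no theorem has excluded the survival of spirals, clusters, or turbulence under strong feedback.

In this Letter, we prove such a theorem for the model, parameters, and feedback law of Ref. [4]. Two known ideas are used. Contracting return maps for steep delayed feedback go back to Walther [12]; related local stability results exist for networks of scalar delay equations [13]. The enclosure of a reaction-diffusion system by a doubled set of ordinary differential equations is due to Conway and Smoller, Gouzé, and Cosner [14,15]. Our contribution is to show that this enclosure collapses under the signal generated by the medium itself.

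The CO coverage $u$, the oxygen coverage $v$, and the nonreconstructed surface fraction $w$ obey [4,16]

$$
\begin{aligned}
\dot u&=F+D\nabla^2u, & F(u,v;a)&=a(1-u^3)-k_2u-k_3uv,\\
\dot v&=G, & G(u,v;w)&=bz^2-k_3uv,\\
\dot w&=k_5[f(u)-w], & f(u)&=[1+e^{(0.35-u)/0.05}]^{-1}.
\end{aligned}\tag{1}
$$

Here $z=1-u-v$, $b=b_1(2+w)$, and $a=k_1p_{\rm CO}$ with $k_1=3.14\times10^5\,{\rm s^{-1}mbar^{-1}}$. With time in seconds, $k_2=10.21$, $k_3=283.8$, $k_5=1.61$, and $b_1=15.236$, so that $30.47<b<45.71$. (A factor $10^5$ is missing from the oxygen impingement rate printed in Ref. [4]; see Ref. [7].) The domain $\Omega$ is bounded and smooth, with no-flux boundaries. A pattern is any continuous field $(u,v,w)$ with values in the cube $[0,1]^3$, which is invariant.

The feedback is $p_{\rm CO}=p_0-\mu[\bar u(t-\tau)-u_{\rm ref}]$, cut off at zero pressure. The bar denotes the spatial average, $p_0=4.81\times10^{-5}$ mbar, and $u_{\rm ref}\approx0.3358$ belongs to the unstable steady state. With $\kappa=k_1\mu$ and $a_0=k_1p_0\approx15.10$,

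$$
a(t)=\kappa\max\{\theta-\bar u(t-\tau),0\},\qquad \theta=u_{\rm ref}+a_0/\kappa. \tag{2}
$$

Our results are as follows. Convergence is meant in the maximum norm, up to a time shift, and no threshold depends on $\Omega$ or $D$.

**(A)** *For each $\varepsilon>0$ there is $\mu_A$ such that the following holds for all $\mu\ge\mu_A$ and $\tau\ge0.03$ s. The system has a uniform periodic solution with period between $2\tau$ and $2\tau+0.11$ s. Every initial pattern converges to it exponentially, provided that the stored signal satisfies either $\bar u\le u_{\rm ref}-\varepsilon$ on $[-\tau,0)$ or $\bar u\ge u_{\rm ref}+\varepsilon$ on $[-\tau,0]$.*

An initially empty delay line meets this condition. Some condition is necessary, because the steady state remains a solution for every $\mu$.

**(B)** *Let a limiter keep $p_{\rm CO}$ in $[0.8p_0,1.2p_0]$, and let the pressure be held at the upper limit for a time $2\tau$ before the loop is closed. There are $\mu_B,\tau_B$ such that, for all $\mu\ge\mu_B$ and $\tau\ge\tau_B$, all initial patterns converge exponentially to one uniform periodic solution.*

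**(C)** *Let $q^2$ be the lowest nonzero eigenvalue of $-\nabla^2$ in $\Omega$. There are $\mu_C,c_C>0$ such that, if $\mu\ge\mu_C$, $\mu\tau^2\le c_C$, and $Dq^2\le c_C$, every uniform solution of Eqs. (1) and (2) is linearly unstable.*

Below, $C$ and $c$ denote positive constants independent of $\kappa$, $\tau$, $\Omega$, $D$, and the solution. The symbol $o(\cdot)$ refers to $\kappa\to\infty$ with the same uniformity. We put $k=k_2+k_3$, $h=k_2+k_3v$, $m=-G_u=k_3v+2bz$, and $n=-G_v=k_3u+2bz$. In the cube,

$$
2b(1-u+v)\le m\le k_3,\qquad n\ge192u,\qquad -\min(u,v)\le z\le1-u. \tag{3}
$$

To enclose a pattern, we use boxes $B=[u^-,u^+]\times[v^-,v^+]\times[w^-,w^+]$ that evolve as

$$
\dot u^\pm=F(u^\pm,v^\mp;a^\pm),\quad \dot v^\pm=G(u^\mp,v^\pm;w^\pm),\quad \dot w^\pm=k_5[f(u^\pm)-w^\pm]. \tag{4}
$$

We have $F_v,G_u\le0$ and $F_a,G_w,f'\ge0$. The comparison theorem for mixed quasimonotone systems [14,17] therefore applies: a solution of Eqs. (1) that starts in $B(0)$, with $a^-\le a\le a^+$, stays in $B(t)$. Inclusion of boxes is also preserved. The sides of a box are denoted by $\Delta u,\Delta v,\Delta w$, and its size is

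$$
|B|=\max(900\,\Delta u,\ 900\,\Delta v,\ \Delta w).
$$

When $a^+=a^-=a$, we interpolate between the corners. For $0\le\alpha\le1$, let $(u,v)$ solve $\dot u=F$, $\dot v=G$ with $w=w^-(t)+\alpha\Delta w(t)$, starting from $(u^+-\alpha\Delta u,\,v^-+\alpha\Delta v)$. The derivatives $\xi=-\partial_\alpha u$ and $\eta=\partial_\alpha v$ satisfy

$$
\begin{aligned}
\dot\xi&=-(3au^2+h)\xi+k_3u\eta,\\
\dot\eta&=m\xi-n\eta+b_1z^2\Delta w,\\
\Delta\dot w&=k_5\Big[\int_0^1f'(u)\,\xi\,d\alpha-\Delta w\Big].
\end{aligned}\tag{5}
$$

They are nonnegative, and their integrals over $\alpha$ are $\Delta u$ and $\Delta v$.

To prove (A), we first describe one feedback cycle. Call a moment *ready* if $\bar u\ge\theta$ throughout the preceding interval $\tau$, and $u\ge0.999$, $v\le0.001$ everywhere. The later evolution then depends only on the current pattern.

Suppose that $\bar u\ge\theta$ has held for a time $\tau$. Then $a=0$ and $d\bar u/dt\le-k_2\bar u$. Hence $\bar u$ falls to $\theta$ after a time $s<(\ln3)/k_2<0.108$, and a pressure pulse begins a time $\tau$ later. Counting time from its onset,

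$$
c\kappa\min(t,1)\le a(t)\le C\kappa t,\qquad 0\le t\le\tau .
$$

Put $\delta=\kappa^{-2/5}$ and $y=1-u$. Comparison with $\dot y=-ay+k$ gives $y\le C\kappa^{-3/5}$ on $[\delta,\tau]$, $y\le C/\kappa$ at $t=\tau$, and $y=o(1)$ on $[\delta,\tau+\delta]$. Since $z^2\le y^2+v^2$, we have $\dot v\le-238v+o(1)$ there, so that

$$
v\le e^{-238(t-\delta)}+o(1). \tag{6}
$$

As $e^{-7.14}<0.001$, the moment $\tau+\delta$ is ready.

We also need to know how the pulse ends. Because $\bar u(0)\le\theta e^{-k_2\tau}$ and $a\le C\kappa t$, the average stays below $\theta-c$ until a time $c\kappa^{-1/2}$. After that, $d\bar u/dt\ge a(1-\bar u)-k\ge c\kappa^{1/2}$ whenever $\bar u\le\theta$. So $\bar u$ crosses $\theta$ once, at a time $\sigma<\delta$, and the pulse ends at $\tau+\sigma$. On $[\tau,\tau+\sigma]$ we have $a\ge c\kappa^{3/4}$, except during the last interval of length $\kappa^{-3/4}$. Consequently,

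$$
y\le C\kappa^{-3/4}\quad\text{on }[\tau,\tau+\sigma]. \tag{7}
$$

Both starting conditions in (A) lead to a ready moment. Under the second, $\bar u\ge\theta$ on $[-\tau,0]$ for large $\kappa$, and the cycle just described follows. Under the first, $a\ge\kappa\varepsilon$ on $[0,\tau)$, and the bounds leading to (6) make $\tau+\delta$ ready.

Now take two solutions, each at a ready moment. Let $B$ be the smallest box containing both patterns, and put $\beta=|B|>0$. We shall show that their next ready patterns lie in a common box of size at most $0.99\beta$.

Consider first Eqs. (4) and (5) with $a=0$ for all $t\ge0$. Assume for the moment that $\Delta w\le1.05\beta$. Along each interpolating trajectory, write $j=-\dot u=hu$ and $r=\dot v$. Then

$$
\dot j=-hj+k_3ur,\qquad \dot r=mj-nr+\dot bz^2,\qquad |\dot b|\le k_5b_1<0.81b .
$$

If $r\le0$, then $j\ge k_2u+bz^2$, and (3) gives $mj\ge bz^2$ (treat $u\ge\frac12$ and $u<\frac12$ separately). Thus $\dot r\ge0$ whenever $r\le0$. It follows that $r<0$ only in an initial stage, during which $v\le10^{-3}$. If $z<0$, then $z^2\le uv$, so $r<0$ and $\dot z\ge k_2u>10$. Hence $z<0$ only within that stage, and for less than $10^{-4}$ s.

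We now introduce the time lag $\lambda=\xi/j$ between neighboring trajectories, and their difference $\zeta=\eta-\lambda r$ in $v$ at equal $u$. Equations (5) become

$$
\dot\lambda=\frac{k_3\zeta}{h},\qquad \frac{d(h\zeta)}{dt}=-nh\zeta+hz^2(b_1\Delta w-\lambda\dot b).
$$

Let $\Lambda(t)$ be the maximum of $\lambda$ on $[0,t]$, and put $\omega=(1.05\beta+k_5\Lambda)/2$. This function is nondecreasing, and $b_1\Delta w-\lambda\dot b\le b\omega$. For $Q=h(\zeta-\omega v)$, direct differentiation gives

$$
\dot Q\le-nQ-\omega v(2bhz+k_3r).
$$

The last term is positive only in the initial stage, where its integral is below $2\times10^{-4}\omega$. Initially, $\lambda\le1.1\times10^{-4}\beta$, $|r|\le0.284$, and $h\le10.5$, so $Q\le0.012\beta$. Therefore $Q\le0.012\beta+2\times10^{-4}\omega$ at all times.

Take $\ell=\ln(1/u)$ as the independent variable, with $\dot\ell=h$. Since $h^2\ge4k_2k_3v$ and $k_3/h^3<0.267$,

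$$
\frac{d\lambda}{d\ell}=\frac{k_3v}{h^2}\,\omega+\frac{k_3}{h^3}\,Q\le0.0162\beta+0.02\Lambda .
$$

Gronwall's inequality yields

$$
\lambda\le\beta g(u),\qquad g(u)=u^{-0.02}\,[\,0.0162\ln(1/u)+0.0002\,]. \tag{8}
$$

This decreasing function satisfies

$$
g(\theta)<0.019,\qquad \int_0^1(1-u)g\,du<0.013,\qquad \int_0^1f'g\,du<0.027. \tag{9}
$$

The first two bounds are elementary. For the third, $f'$ has mass at most $\frac12$ on each side of $0.35$ and increases on $(0,0.35)$. By Chebyshev's integral inequality, the integral is at most half the sum of $g(0.35)<0.0176$ and the mean of $g$ on $(0,0.35)$, which is below $0.0352$.

Because $\xi\,dt=\lambda\,|du|$, Eqs. (5), (8), and (9) give

$$
\Delta w(t)\le(e^{-k_5t}+0.044)\beta .
$$

This is strictly below $1.05\beta$, so our assumption holds for all times by continuity. Furthermore,

$$
\frac{d(\xi+\eta)}{dt}=(2bz-k_2)\xi-2bz\eta+b_1z^2\Delta w .
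$$

By (9), the first term contributes at most $1.19\beta$. The second is positive only while $z<0$ and changes the bound by a factor below $1.0001$. The third contributes at most $1.05\beta$, since $d(u-v)/dt\le-bz^2$ implies $\int bz^2dt\le2$. Hence $\Delta u+\Delta v\le2.3\beta$ at all times.

Both averages reach $\theta$ between the moments at which $u^-$ and $u^+$ do. By (8) and (9), the two pulses therefore start at most $0.019\beta$ apart. We reset each clock to the onset of its own pulse. Since $|\dot v^\pm|<45.71$ and $|\dot w^\pm|\le k_5$, the two patterns then lie in a common box with

$$
\Delta u\le C\beta,\qquad\Delta v\le3.2\beta,\qquad\Delta w\le(e^{-k_5\tau}+0.075)\beta. \tag{10}
$$

During the preceding interval $\tau$, both averages started from $\theta$, and they and their derivatives differed by at most $C\beta$. Let $a^+$ and $a^-$ be the larger and the smaller of the two signals. On $[0,\tau]$ we obtain

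$$
a^+-a^-\le C\kappa\beta\min(t,1)\le C\beta a^- .
$$

It remains to follow the box (10) through the pulse. Equations (4) imply

$$
\begin{aligned}
\Delta\dot u&\le(a^+-a^-)[1-(u^+)^3]-a^-[(u^+)^3-(u^-)^3]+k_3\Delta v,\\
\Delta\dot v&\le k_3\Delta u-(\min_Bn)\,\Delta v+b_1(\max_Bz^2)\,\Delta w,\\
\Delta\dot w&\le k_5(5\Delta u-\Delta w).
\end{aligned}
$$

The bounds on $y$ and $v$ up to (6) hold for the whole box, and (7) holds for $1-u^+$ as long as $a^+>0$.

On $[0,\delta]$, the first term for $\Delta\dot u$ is at most $C\beta(\dot u^++k)$, which has integral at most $C\beta$. All sides thus stay below $C\beta$, while $\Delta v$ and $\Delta w$ grow by only $o(\beta)$.

Assume from then on that $\Delta v\le5\beta$ and $\Delta w\le1.1\beta$. On $[\delta,\tau]$,

$$
\Delta\dot u\le a^-(C\kappa^{-3/5}\beta-\Delta u)+5k_3\beta,\qquad a^-\ge c\kappa^{3/5}.
$$

So $\Delta u\le C\beta$ throughout, and $\Delta u=o(\beta)$ after $2\delta$. On $[\tau,\tau+\delta]$, the signals differ by at most $C\kappa\beta$. By (7), this adds at most $C\kappa\beta\cdot\kappa^{-3/4}\delta=C\kappa^{-3/20}\beta$ to $\Delta u$.

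With $t'=t-\delta$, inequality (6) gives $n\ge k_3-91.5e^{-238t'}-o(1)$ and $z^2\le e^{-476t'}+o(1)$. Integrating the other two inequalities, we find

$$
\begin{aligned}
\Delta v&\le e^{91.5/238}\Big(3.2+\frac{1.1\,b_1}{476-k_3}\Big)e^{-k_3t'}\beta+o(\beta)\le4.9\,e^{-k_3t'}\beta+o(\beta),\\
\Delta w&\le e^{-k_5t}(e^{-k_5\tau}+0.075)\beta+o(\beta).
\end{aligned}
$$

These bounds confirm the assumption by continuity. At $t=\tau+\delta$, with $\tau\ge0.03$, they give $900\Delta v\le0.89\beta+o(\beta)$ and $\Delta w\le0.98\beta+o(\beta)$. The new size is therefore at most $0.99\beta$ for large $\kappa$.

Apply this contraction to a solution and to the same solution one cycle later. Its ready patterns $X_i$ and $X_{i+1}$ lie in a common box of size at most $0.99^i$. Hence $X_i$ converges geometrically to a spatially constant state $X_*$. The same contraction shows that $X_*$ is common to all solutions and returns to itself after one cycle, whose duration is $s+2\tau+\delta$. The cycle durations also converge geometrically, so the accumulated time shift has a limit. Within each cycle, the boxes stay below a constant multiple of their initial size. This proves (A).

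For (B), put $a_l=0.8a_0$ and $a_h=1.2a_0$. We first show that either constant pressure collapses every box. Let $P(u)=a(1-u^3)-k_2u$. On the nullcline $F=0$ we have $v=P/(k_3u)$, and $G$ has the sign of $1-\Phi$, where

$$
\Phi=u+\frac{P}{k_3u}+\sqrt{\frac Pb}.
$$

This function increases with $a$ and decreases with $b$. Its first two terms are convex in $u$, and the third is concave. Three inequalities hold wherever $P\ge0$.

(i) *If $a\ge18$ and $u\le0.68$, then $\Phi>1$.* For $u\le0.3$, we have $P\ge14.45$ and $\Phi\ge2\sqrt{P/k_3}+\sqrt{P/b}>1.01$. On $[0.3,0.68]$, set $a=18$, $b=45.71$ and use $1/u\ge5-6.25u$ in the term $a/(k_3u)$. The resulting lower bound is concave and exceeds $1.005$ at both ends.

(ii) *If $a\le12.1$ and $u\ge0.15$, then $\Phi<1$.* Set $a=12.1$, $b=30.47$. The tangents at $0.15$ and $0.55$ show that $\sqrt{P/b}$ lies below both $0.64-0.3u$ and $0.89-0.9u$. Use these on $[0.15,0.4]$ and $[0.4,1]$, respectively. The resulting upper bounds are convex and below $0.995$ at the ends.

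(iii) *If $a\ge12.08$, $b\le30.8$, and $u\le0.12$, then $\Phi>1$.* Here $P>10.83$, so $\Phi>u+0.038/u+0.59>1$.

Starting from the whole cube at constant $a$, the boxes (4) are nested and converge to a stationary box. Its corners $(u^\pm,v^\mp)$ satisfy $F=G=0$, and $w^\pm=f(u^\pm)$. For $a_h$, inequality (i) places it in the region $u>0.68$, $v<0.03$. For $a_l$, inequality (ii) gives $u<0.15$, hence $w<0.02$ and $b<30.8$. Then (iii) places it in the region $0.12<u<0.15$, $0.24<v<0.32$.

Let $L=\Delta u+\nu\Delta v+3\Delta w$, with $\nu=1.05$ in the first region and $\nu=0.6$ in the second. By Eqs. (5), the coefficients of $\xi$, $\eta$, and $\Delta w$ in $\dot L$ are

$$
-3au^2-k_2+(\nu-1)k_3v+2\nu bz+3k_5f',\qquad(1-\nu)k_3u-2\nu bz,\qquad\nu b_1z^2-3k_5 .
$$

They are below $-3,-6,-3$ in the first region and below $-11,-2,-1$ in the second. The limiting boxes are thus points, $E_h$ and $E_l$. Every box enters the respective region within a fixed time. Hence, for some $\gamma>0$, it satisfies $|B(t)|\le Ce^{-\gamma t}|B(0)|$ and lies within $Ce^{-\gamma t}$ of the steady state, and its corners move at speeds below $Ce^{-\gamma t}$.

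Next, follow the uniform trajectory from $E_l$ at pressure $a_h$. Initially $F>0$. At a zero of $F$ with $u\le0.68$, inequality (i) would give $\dot F=-k_3uG>0$. So $F$ stays positive until the trajectory enters the region $u\ge0.68$, $v\le P(0.68)/(0.68k_3)$. This region is invariant by (i) and $G_u\le0$. Thus $u$ crosses $u_{\rm ref}$ exactly once, with nonzero speed. By (ii), the mirror argument with the level $0.15$ applies to the trajectory from $E_h$ at pressure $a_l$.

The limiter is saturated unless $\bar u(t-\tau)$ lies in a band of width $0.4a_0/\kappa$ around $u_{\rm ref}$. Suppose that a pattern is close to $E_l$ and that $\bar u$ has been below the band for a time $\tau$. By continuity of the enclosure, $\bar u$ crosses the band once, after a bounded time and with speed at least $c$. After the delay $\tau$, the pressure passes from $a_h$ to $a_l$ in a ramp of duration at most $C/\kappa$. The pattern is then within $C(e^{-\gamma\tau}+1/\kappa)$ of $E_h$, and $\bar u$ has been above the band for a time $\tau$. For large $\kappa$ and $\tau$, the mirror half-cycle follows, and the process repeats. The start-up in (B) produces the beginning of such a half-cycle.

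Let two solutions begin a half-cycle in a box of size $\beta$. Their times of entry into the band differ by at most $C\beta$. At the starts of their ramps, they therefore lie in a common box of size $Ce^{-\gamma\tau}\beta$. Their crossing speeds also differ by at most $C\beta$. Hence the two ramp signals differ by at most $C\beta$, and their durations by at most $C\beta/\kappa$. The next half-cycle begins in a box of size $C(e^{-\gamma\tau}+1/\kappa)\beta$, which is below $\beta/2$ for large $\kappa$ and $\tau$. The concluding argument for (A) now proves (B).

Finally, we turn to short delays. Consider a uniform solution, and let $\chi=1/\kappa+\kappa\tau^2\ge2\tau$ be small. If $u$ has stayed below $\theta-2k/\kappa$ for a time $\tau$, then $a\ge2k$ and $\dot u>k$. Since $\dot u\ge-k$ always, eventually $u\ge\theta-2k/\kappa-k\tau$, and then $a\le2k+k\kappa\tau$. If $u$ has stayed above $\theta$ for a time $\tau$, then $\dot u\le-k_2\theta$. So eventually $u\le\theta+\tau(2k+k\kappa\tau)$. Thus $u$ ends up within $C\chi$ of $u_{\rm ref}$. Because $k_5>0$ and $n\ge192u$, the variables $w$ and $v$ also end up within $C\chi$ of their steady values, $0.4295$ and $0.1165$.

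A perturbation with wave number $q$ has zero average and does not alter the feedback. In its linearized equations, the possibly large signal appears only through the coefficient

$$
-3au^2=\frac{d}{dt}\ln(1-u^3)-\frac{3u^3h}{1-u^3}.
$$

Dividing the perturbation of $u$ by $(1-u^3)/(1-u_{\rm ref}^3)$ removes the total derivative. The matrix of the system becomes $J+O(\chi+Dq^2)$, where

$$
J\approx\begin{pmatrix}-48.38&-95.30&0\\-73.61&-135.85&4.57\\7.89&0&-1.61\end{pmatrix}
$$

is the Jacobian at the steady state. Its characteristic polynomial is approximately $x^3+185.8x^2-146x+2724$, with roots near $-187$ and $0.43\pm3.8i$. An exponential dichotomy, and the dimension of its unstable subspace, persist under uniformly small time-dependent perturbations [18]. Exponentially growing modes therefore exist when $\chi+Dq^2$ is small, which proves (C).

Thus, the suppression of turbulence seen in the simulations of Ref. [4] holds for arbitrary initial patterns, in systems of any size, and for all delays down to less than a third of the limit reported there. Above a single threshold, the outcome no longer depends on the pattern. Statement (C) shows that no such threshold can extend to zero delay. We have not evaluated $\mu_A$, $\mu_B$, or $\tau_B$, and the pulses in (A) far exceed the experimental pressure variations; (B) reaches the experimental level of 20% at the cost of long delays and a start-up pulse. Whether the exponent in (C) is sharp remains open.

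---

[1] E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[2] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[3] M. Kim *et al.*, Science **292**, 1357 (2001).

[4] M. Bertram, M. Pollmann, H. H. Rotermund, A. S. Mikhailov, and G. Ertl, arXiv:nlin/0111026 (2001).

[5] M. Bertram and A. S. Mikhailov, Phys. Rev. E **67**, 036207 (2003); M. Bertram *et al.*, *ibid.* **67**, 036208 (2003).

[6] C. Beta *et al.*, Phys. Rev. E **67**, 046224 (2003).

[7] P. S. Bodega, S. Alonso, and H. H. Rotermund, arXiv:0902.3162 (2009).

[8] D. Battogtokh and A. S. Mikhailov, Physica D **90**, 84 (1996).

[9] C. Beta and A. S. Mikhailov, Physica D **199**, 173 (2004).

[10] M. Stich, A. C. Casal, and J. I. Díaz, Phys. Rev. E **76**, 036209 (2007).

[11] A. C. Casal and J. I. Díaz, Math. Models Methods Appl. Sci. **16**, 1 (2006).

[12] H.-O. Walther, Discrete Contin. Dyn. Syst. **7**, 259 (2001).

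[13] D. Lipshutz and R. J. Lipshutz, arXiv:1810.13398 (2018).

[14] E. D. Conway and J. A. Smoller, Commun. Partial Differ. Equ. **2**, 679 (1977).

[15] G. A. Enciso, H. L. Smith, and E. D. Sontag, J. Differ. Equ. **224**, 205 (2006), and the works of Gouzé and Cosner cited there.

[16] K. Krischer, M. Eiswirth, and G. Ertl, J. Chem. Phys. **96**, 9161 (1992).

[17] C. V. Pao, *Nonlinear Parabolic and Elliptic Equations* (Plenum, New York, 1992), Chap. 8.

[18] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, Berlin, 1978), Lecture 4.
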